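\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Hmin}{H_{\min}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Leak}{Leak}

\begin{document}
\title{R\'enyi uniformity guarantees against a quantum adversary:\\ the $m/\alpha$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seeded hash function is an extractor of order $\alpha$ if, for every source of sufficient entropy, its $m$-bit output is close to uniform in the R\'enyi divergence of order $\alpha$. This is a purely classical guarantee. We determine, up to a factor $O(\log^2\alpha)$, what it is worth against an adversary with a quantum memory. Every extractor of order $\alpha$, whatever its structure, leaks at most about $m/\alpha$ bits to such an adversary, and it becomes quantum-proof once that many bits are hashed away. In particular, uniformity in min-entropy is automatically quantum-proof. Conversely, for every $\alpha\le cm/\log^3m$ there is an extractor of order $\alpha$, with a seed of nearly the least possible length, that leaks $\Omega(m/(\alpha\log^2\alpha))$ bits. The adversary needs only one qubit per hundred bits of a source that may be arbitrarily longer than the key. Thus the order at which classical uniformity starts to imply quantum security is $m$, up to polylogarithmic factors.
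\end{abstract}

\section{Introduction}

Privacy amplification turns a partly secret string into a shorter key that is almost uniform and almost independent of the adversary's knowledge. The standard tool is a seeded hash function. The leftover hash lemma \cite{ILL,BBCM} measures the quality of the resulting key in total variation or in KL divergence.

A line of work asks for stronger guarantees. Hayashi and Tan \cite{HT} treated R\'enyi divergences of orders up to $2$. Pathegama and Barg \cite{PB} reached the higher orders. They showed that a hash function that is $l$-universal for all $l\le\alpha$ produces an $m$-bit key that is nearly uniform in the divergence of order $\alpha$, and that the min-entropy of this key falls short of $m$ by at most about $m/\alpha$. Min-entropy guarantees for random linear maps were proved in \cite{DD,JKZ}. The motivation given in \cite{PB} is security against adversaries of unlimited power, and that paper proposes to study the same guarantees for general extractors.

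In these results the adversary's side information is classical. An adversary of unlimited power may instead hold a quantum state, and measure it after the seed is announced. Particular constructions are known to withstand this, among them universal hashing \cite{Renner,TSSR} and Trevisan's extractor \cite{DPVR}; see \cite{CW} for recent constructions and \cite{LQZ} for R\'enyi exponents of random binning. Much less is known about which classical guarantees imply quantum security by themselves. Gavinsky et al.\ \cite{GKKRW} found an extractor for sources of entropy rate $1-o(1)$ that fails against a small quantum memory. Berta, Fawzi and Scholz \cite{BFS}, extending K\"onig and Terhal \cite{KT}, proved that an extractor with total variation error $\epsilon$ has quantum error $O(\sqrt{2^m\epsilon})$. This is informative only for $\epsilon<2^{-m}$. Their other general bound requires min-entropy extremely close to full, and the criterion of \cite{BFSS} requires a spectral bound. It is natural to ask whether a higher R\'enyi order supplies the missing hypothesis, and if so, how high the order has to be.

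\vspace*{.1in}
\emph{Our results.} We answer this question. Call $m-H(Y|SE)$ the \emph{leak} of an $m$-bit key $Y$, where $S$ is the seed and $E$ is the quantum memory. Among all extractors of order $\alpha$, the largest possible leak $\mathcal L_\alpha(m)$ satisfies
\begin{equation}\label{eq:law}
 c\,\frac{m}{\alpha\log^2(2\alpha)}\ \le\ \mathcal L_\alpha(m)\ \le\ \frac m\alpha+2 .
\end{equation}
Here $c>0$ is an absolute constant, and the lower bound holds for $\alpha\le cm/\log^3m$ (Corollary~\ref{cor:law}). So the term $m/\alpha$ in the min-entropy bound of \cite{PB} has an operational meaning. Up to logarithms, it is the part of the key that a guarantee of order $\alpha$ leaves exposed to a quantum adversary.

The upper bound (Theorem~\ref{thm:upper}) follows from an entropy inequality (Theorem~\ref{thm:key}). Every quantum memory admits one measurement, with outcome $X'$, such that for \emph{all} functions $f$ the von Neumann entropy of $f(X)$ given the memory is at least the expected min-entropy of $f(X)$ given $X'$. Consequently the quantum leak is bounded by the conditional $\infty$-divergence used in \cite{PB}, evaluated for classical side information.

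The lower bound (Theorem~\ref{thm:lower}) is the harder half. Its extractors satisfy the R\'enyi leftover hash lemma in the strong form of \cite{PB}, with classical side information, small entropy loss and a nearly optimal seed. Yet a quantum adversary distinguishes their output from uniform almost with certainty, even when the source retains $99\%$ of its min-entropy.

Several ingredients have earlier sources. The use of one measurement for all hash functions goes back to K\"onig and Terhal \cite{KT}; see also \cite{MSF}. Combined with the identity between collision entropy and the success probability of the pretty good measurement \cite{BCHLW}, their idea gives a version of Theorem~\ref{thm:key} with the expectation \emph{inside} the logarithm. That version is spoiled by rare bad seeds, and so does not apply to conditional divergences. The measurement we use is that of Beigi and Tomamichel \cite{BT}. In the lower bound, the way a parity is read from two qubits, and the second-level Fourier estimate on the classical side, come from the hidden matching problem \cite{GKKRW}. The advantage of pure-state side information for parities also appears in \cite{HR}. Plain parities would give a leak that is exponentially small in $\alpha$. We reach the order $1/\alpha$ by replacing them with signs of Gaussian combinations of parities.

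\section{Preliminaries}

Logarithms are binary unless written $\ln$. Sources take values in a finite set $\cX$, quantum systems are finite-dimensional, and $U_m$ is uniform on $\{0,1\}^m$. A hash function is a map $h:\cS\times\cX\to\{0,1\}^m$. Its seed $S$ is uniform on $\cS$ and independent of everything else, and we write $Y=h(S,X)$.

\subsection{Measures of randomness and proximity}
For $1<\alpha<\infty$ let
\[
 H_\alpha(X)=\frac1{1-\alpha}\log\sum_xP_X(x)^\alpha,\qquad
 H_\alpha(X|Z)=\frac1{1-\alpha}\log\E_Z\sum_xP_{X|Z}(x|Z)^\alpha,
\]
and let $H_\infty(X)=-\log\max_xP_X(x)$. We have
\begin{equation}\label{eq:orders}
 (1-1/\alpha)H_\alpha(X)\le H_\infty(X)\le H_\alpha(X).
\end{equation}
The R\'enyi divergence of a distribution $P$ on $\{0,1\}^m$ from uniform is $D_\alpha(P\|P_{U_m})=m-H_\alpha(P)$. As in \cite{PB}, there are two ways to account for the seed and for classical side information $Z$. The \emph{joint} and the \emph{conditional} divergence are
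\begin{align*}
 D_\alpha(P_{Y,S,Z}\|P_{U_m}P_SP_Z)&=m-H_\alpha(Y|S,Z),\\
 D_\alpha(P_Y\|P_{U_m}|P_{SZ})&=\E_{S,Z}\,D_\alpha(P_{Y|S,Z}\|P_{U_m}).
\end{align*}
The second is also defined for $\alpha=\infty$. By Jensen's inequality it is at most the first.

\subsection{Quantum side information}
A source with quantum side information $E$ is a state $\rho_{XE}$ given by positive semidefinite matrices $\sigma_x$ with $\tr\sigma_x=P_X(x)$. Put $\sigma=\sum_x\sigma_x$. The min-entropy $\Hmin(X|E)$ is minus the logarithm of the best probability of guessing $X$ by measuring $E$ \cite{KRS}. If $X$ is uniform on $n$ bits and $\dim E\le2^b$, then $\Hmin(X|E)\ge n-b$.

Let $D(A\|B)=\tr A(\log A-\log B)$ for positive semidefinite $A,B$ with the support of $A$ contained in that of $B$. For a function $f$ on $\cX$, the conditional von Neumann entropy of $f(X)$ is
\begin{equation}\label{eq:vn}
 H(f(X)|E)=-\sum_yD(\tau_y\|\sigma),\qquad \tau_y=\sum_{x:f(x)=y}\sigma_x .
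\end{equation}
We use two standard facts \cite{Carlen}. The function $\ln$ is operator concave. The relative entropy is jointly convex and homogeneous, so that
\begin{equation}\label{eq:subadd}
 D\Big(\sum_iA_i\,\Big\|\,\sum_iB_i\Big)\le\sum_iD(A_i\|B_i).
\end{equation}
The \emph{leak} of a hash function is
\[
 \Leak(h,\rho)=m-H(Y|SE)=D(\rho_{YSE}\|\rho_{U_m}\otimes\rho_S\otimes\rho_E).
\]
By Pinsker's inequality, the trace distance between these two states is at most $\sqrt{\Leak(h,\rho)\ln 2/2}$.

\subsection{Hash functions}
\begin{definition}\label{def:ext}
Let $\alpha\in(1,\infty]$ and $k\le\log|\cX|$. A hash function is a \emph{$(k,\epsilon)$-extractor of order $\alpha$} if $D_\alpha(P_Y\|P_{U_m}|P_S)\le\epsilon$ whenever $H_\infty(X)\ge k$.
\end{definition}
This is the weakest of the natural definitions. It follows from a bound on the joint divergence for all $X,Z$ with $H_\alpha(X|Z)\ge k$. Our upper bound assumes only the weak property, and our examples have the strong one.

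A hash function is \emph{$l$-universal} if any $l$ distinct inputs all receive the same value with probability at most $2^{-m(l-1)}$, and \emph{universal} if this holds for $l=2$. It is \emph{$\alpha^*$-universal} if it is $l$-universal for $2\le l\le\alpha$. A uniformly random function is an example.

\begin{proposition}[{\cite[Theorem V.2]{PB}}]\label{prop:PB}
Let $\alpha\ge2$ be an integer and let $h$ be $\alpha^*$-universal. If
$m\le H_\alpha(X|Z)-\log\frac{\alpha^2}{2\epsilon(\alpha-1)\ln2}$,
then $D_\alpha(P_{Y,S,Z}\|P_{U_m}P_SP_Z)\le\epsilon$.
\end{proposition}

We will also need a Gaussian form of H\"older's inequality.

\begin{proposition}[{\cite[Theorem 1(i)]{CDP}}]\label{prop:CDP}
Let $G_1,\dots,G_t$ be jointly Gaussian standard normal variables whose covariance matrix satisfies $K\preceq\diag(p_1,\dots,p_t)$. For nonnegative measurable $f_1,\dots,f_t$,
\[
 \E\prod_if_i(G_i)\le\prod_i\big(\E f_i(G_i)^{p_i}\big)^{1/p_i}.
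\]
\end{proposition}

\section{R\'enyi order and quantum security}

In this section we show that every extractor of order $\alpha$ protects all but a $1/\alpha$ fraction of its output.

\begin{theorem}\label{thm:upper}
Let $\alpha\in(1,\infty]$ and let $h$ be a $(k,\epsilon)$-extractor of order $\alpha$ with $m$ output bits. For every state $\rho_{XE}$,
\[
 \Leak(h,\rho)\le\frac m\alpha+\epsilon+\log\big(1+2^{k-\Hmin(X|E)}\big).
\]
\end{theorem}
For example, suppose that $\alpha\ge m/\epsilon$ and $\Hmin(X|E)\ge k+\log(1/\epsilon)$. Then the key is within trace distance $2\sqrt\epsilon$ of an ideal one, with no dependence on $m$ or on the dimension of $E$.

Theorem~\ref{thm:upper} is a consequence of a sharper statement, for which we need a measurement. Discard the values $x$ of probability zero, and restrict $E$ to the support of $\sigma$. The derivative of $\ln$ at $\sigma$ is the positive linear map
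\[
 \Lambda(A)=\int_0^\infty(\sigma+tI)^{-1}A\,(\sigma+tI)^{-1}\,dt .
\]
Since $\Lambda(\sigma)=I$, the matrices $\Lambda(\sigma_x)$, $x\in\cX$, form a measurement \cite{BT}. Let $X'$ be its outcome, so that
\[
 P_{XX'}(x,x')=\tr\sigma_x\Lambda(\sigma_{x'}).
\]
This expression is symmetric in $x$ and $x'$, and it is positive for $x=x'$. In particular $P_{X'}=P_X$.

\begin{theorem}\label{thm:key}
For every function $f$ on $\cX$,
\begin{equation}\label{eq:key}
 H(f(X)|E)\ \ge\ -\sum_xP_X(x)\log\Pr\big(f(X)=f(x)\mid X'=x\big).
\end{equation}
Consequently, every hash function satisfies
\begin{equation}\label{eq:key2}
 \Leak(h,\rho)\le D_\infty(P_Y\|P_{U_m}|P_{SX'}).
\end{equation}
\end{theorem}

\begin{proof}
With $\tau_y$ as in \eqref{eq:vn}, put
\[
 a(x)=\Pr\big(f(X)=f(x)\mid X'=x\big)=\frac{\tr\tau_{f(x)}\Lambda(\sigma_x)}{P_X(x)}>0 .
\]
Fix $y$ in the range of $f$, and let $\omega=\sum_{x:f(x)=y}\sigma_x/a(x)$. This matrix has the same support as $\tau_y$, and
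\begin{equation}\label{eq:split}
 D(\tau_y\|\sigma)=D(\tau_y\|\omega)+\tr\tau_y(\log\omega-\log\sigma).
\end{equation}
By \eqref{eq:subadd}, the first term is at most
\[
 \sum_{x:f(x)=y}D\big(\sigma_x\,\|\,\sigma_x/a(x)\big)=\sum_{x:f(x)=y}P_X(x)\log a(x).
\]
We claim that the second term is nonpositive. An operator concave function lies below its tangent, so $\ln B\preceq\ln\sigma+\Lambda(B)-I$ for every positive definite $B$. Take $B=\omega+tI$, multiply by $\tau_y$, take the trace, and let $t\downarrow0$. This gives
\[
 \tr\tau_y(\ln\omega-\ln\sigma)\le\tr\tau_y\Lambda(\omega)-\tr\tau_y
 =\sum_{x:f(x)=y}\Big(\frac{\tr\tau_y\Lambda(\sigma_x)}{a(x)}-P_X(x)\Big)=0 .
\]
Summing \eqref{eq:split} over $y$ proves \eqref{eq:key}.

For \eqref{eq:key2}, apply \eqref{eq:key} to $f=h(s,\cdot)$, bound $a(x)$ by $\max_y\Pr(f(X)=y\mid X'=x)$, and average over $s$. Here we use that $P_{X'}=P_X$ and that the measurement does not depend on $s$.
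\end{proof}

\begin{proof} (of Theorem~\ref{thm:upper})
Fix an outcome $x'$. Let $P=P_{X|X'=x'}$ and $\lambda(x')=\max\{1,2^k\max_xP(x)\}$. The function $P/\lambda(x')$ is bounded by $2^{-k}$ and has total mass at most $1$. As $2^k\le|\cX|$, we can add mass to it and obtain a distribution $Q\ge P/\lambda(x')$ with $H_\infty(Q)\ge k$.

Let $\Delta(s,x')\ge0$ be the $\alpha$-divergence from uniform of the image of $Q$ under $h(s,\cdot)$. By \eqref{eq:orders},
\begin{equation}\label{eq:bucket}
 \max_y\Pr\big(h(s,X)=y\mid X'=x'\big)\le\lambda(x')\,2^{\Delta(s,x')}\,2^{-(1-1/\alpha)m}.
\end{equation}
Definition~\ref{def:ext} gives $\E_S\Delta(S,x')\le\epsilon$ for every $x'$. Since $X'$ is obtained by measuring $E$,
\begin{equation}\label{eq:lambda}
 \E\log\lambda(X')\le\log\Big(1+2^k\,\E\max_xP_{X|X'}(x|X')\Big)\le\log\big(1+2^{k-\Hmin(X|E)}\big).
\end{equation}
Substituting \eqref{eq:bucket} in \eqref{eq:key2} and using these two bounds completes the proof.
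\end{proof}

The exposed part of the key can always be removed.

\begin{corollary}\label{cor:repair}
Let $h$ be as in Theorem~\ref{thm:upper}. Let $g$ be a universal hash function, with its own seed, from $m$ bits to $m'\le(1-1/\alpha)m-t$ bits. Then
\[
 \Leak(g\circ h,\rho)\le\epsilon+\log(1+2^{-t})+\log\big(1+2^{k-\Hmin(X|E)}\big).
\]
\end{corollary}
\begin{proof}
Fix $s$ and $x'$, and let $p$ be the left side of \eqref{eq:bucket}. For $f=g\circ h(s,\cdot)$, universality gives $\E_g\,a(x')\le p+2^{-m'}$. By Jensen's inequality and \eqref{eq:bucket},
\[
 \E_g\log\big(2^{m'}a(x')\big)\le\log(1+2^{m'}p)\le\log(1+2^{-t})+\log\lambda(x')+\Delta(s,x').
\]
Now average over $s$ and $x'$, and use \eqref{eq:key} and \eqref{eq:lambda}.
\end{proof}

\section{Extractors of high order that leak}

We now show that the term $m/\alpha$ cannot be improved by more than a factor $O(\log^2\alpha)$. This remains true if the quantum adversary is held to a much higher entropy threshold than the classical one.

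\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ with the following property. Let $\alpha\ge2$ be an integer, let $\delta\in(0,1)$, and put $A=\alpha\delta^{-2}\log^2(2\alpha/\delta)$. Suppose that $m\ge2$, $m\ge CA\log m$ and $n\ge C(\alpha/\delta)^9m$. Then there are a number $\kappa$ with $m/(CA)\le\kappa\le m/A$ and a hash function
\[
 h:\{0,1\}^d\times\{0,1\}^n\to\{0,1\}^m,\qquad d\le(\alpha-1)m+\log n+4\kappa,
\]
such that the following hold.
\begin{enumerate}
\item[(a)] For all classical $X,Z$ with $H_\alpha(X|Z)\ge m+12\kappa$,
\[
 D_\alpha(P_{Y,S,Z}\|P_{U_m}P_SP_Z)\le2^{-\kappa}.
\]
\item[(b)] There is a state $\rho_{XE}$ with $X$ uniform and $\dim E\le2^{\delta n}$, and hence $\Hmin(X|E)\ge(1-\delta)n$, from which an adversary who is given $S$ produces a list of at most $2^{m-10\kappa}$ strings that contains $Y$ with probability at least $1-2^{-10\kappa}$. For this state $\Leak(h,\rho)\ge9\kappa$, and the trace distance from an ideal key is at least $1-2^{-\kappa}$.
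\end{enumerate}
\end{theorem}

The list in (b) survives any further processing of the key. Hence the loss of output length in Corollary~\ref{cor:repair} is also necessary, up to the same logarithmic factor.

The idea of the proof is as follows. We encode the source at rate $1/\ell$. A classical adversary then has $O(\ell^{-2})$ bits of information about the parity of two random code symbols, whereas a quantum adversary can learn it with probability about $1/(\ell\log\ell)$. If the bias of the parity were sub-Gaussian, passing to order $\alpha$ would multiply the classical figure only by $\alpha$, and a gap would remain for $\ell$ of order $\alpha\log\alpha$. The bias is not sub-Gaussian: with probability $\ell^{-2}$ a classical adversary may know both symbols, and this event has weight about $2^\alpha$. We therefore output the sign of a Gaussian combination of many parities. This removes the heavy tail and costs the quantum adversary only a constant factor. Finally, we hash away more than the classical adversary knows and less than the quantum adversary knows.

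\subsection{The construction}
For an absolute constant $C_0$, set
\begin{gather*}
 \ell=\Big\lceil C_0\frac\alpha\delta\log\frac{2\alpha}\delta\Big\rceil,\qquad
 \beta=\frac{\delta}{4\ell\log(\ell/\delta)},\qquad \nu=\frac{15000\,\alpha}{\ell^2},\\
 \kappa=\frac{\beta m}{500},\qquad r=m+\lceil3\kappa\rceil,\qquad L=\ell^4,\qquad N=n\ell .
\end{gather*}
For $C_0\ge2$ we have $\log(2\alpha/\delta)\le\log(\ell/\delta)\le(3+\log C_0)\log(2\alpha/\delta)$. Thus $C_0$ can be fixed so large that
\begin{equation}\label{eq:par1}
 \nu\le\beta/1000,\qquad L\beta\ge1,\qquad\log(\ell/\delta)\ge5 .
\end{equation}
Then $\beta\le1/A$ and $\beta=\Omega(1/A)$, which gives the stated range of $\kappa$. If $C$ is large enough, the hypotheses on $m$ and $n$ imply
\begin{equation}\label{eq:par2}
 \kappa\ge\log(16m),\qquad\alpha\le\ell\le m,\qquad r\le m+4\kappa\le2m,\qquad N\ge8m\ell^9 .
\end{equation}
(For the second relation, note that $\ell\le1/\beta\le m$.)

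Call a distribution $P$ on $\{0,1\}^n$ \emph{spread} if $\max_xP(x)\le\ell^{-4}$. The following code is constructed in the Appendix.

\begin{proposition}\label{prop:code}
There is a map $c:\{0,1\}^n\to\{\pm1\}^N$ such that every spread distribution $P$ satisfies
\[
 \frac1{N^2}\sum_{u,v=1}^N\big(\E_{x\sim P}\,c_u(x)c_v(x)\big)^2\le\frac{2400}{\ell^2}.
\]
\end{proposition}

Choose a uniformly random sequence of $2rL$ \emph{distinct} coordinates $u_{ij},v_{ij}\in\{1,\dots,N\}$, where $1\le i\le r$ and $1\le j\le L$. By \eqref{eq:par2}, $2rL\le N/2$. Choose also independent standard normal variables $\xi_{ij}$, and let $T$ denote all these choices. Define
\begin{equation}\label{eq:V}
 V_i(x)=\sgn\sum_{j=1}^L\xi_{ij}\,c_{u_{ij}}(x)\,c_{v_{ij}}(x),\qquad V=(V_1,\dots,V_r),
\end{equation}
with $\sgn0=1$. Let $g:\{\pm1\}^r\to\{0,1\}^m$ be an independent, uniformly random function, and put $h_0(x)=g(V(x))$. The seed of $h_0$ is $(T,g)$. At the end we will replace it by a short one.

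\subsection{The classical guarantee}
The main estimate concerns a single bit of $V$.

\begin{proposition}\label{prop:step}
Let $P$ be spread, and let $\cU\subseteq\{1,\dots,N\}$ have size at least $N/2$. Draw $2L$ distinct coordinates $u_j,v_j$ uniformly from $\cU$, and independent standard normal $\xi_j$. The bias
\[
 b=\E_{x\sim P}\,\sgn\sum_{j=1}^L\xi_j\,c_{u_j}(x)c_{v_j}(x)
\]
satisfies $\E\cosh(\alpha b)\le2^{(\alpha-1)\nu}$.
\end{proposition}

\begin{proof}
Below, $x$ and $x'$ range over the support of $P$, and $\E_{x,x'}$ refers to two independent samples from $P$.

First fix the coordinates and write $w_j(x)=c_{u_j}(x)c_{v_j}(x)$. The variables $G_x=L^{-1/2}\sum_j\xi_jw_j(x)$ are standard normal, with covariance
\[
 K(x,x')=\frac1L\sum_jw_j(x)w_j(x').
\]
Put $p_x=\sum_{x'}P(x')|K(x,x')|/P(x)$. For real numbers $z_x$ we have
\[
 2|z_xz_{x'}|\le z_x^2\frac{P(x')}{P(x)}+z_{x'}^2\frac{P(x)}{P(x')},
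\]
and therefore $K\preceq\diag(p_x)$. Proposition~\ref{prop:CDP} and the bound $\cosh t\le e^{t^2/2}$ give
\begin{equation}\label{eq:gauss}
 \E_\xi\,e^{\pm\alpha b}\le\prod_x\cosh\big(\alpha P(x)p_x\big)^{1/p_x}
 \le\exp\big(\theta\,\E_{x,x'}|K(x,x')|\big),\qquad\theta=\frac{\alpha^2}2 .
\end{equation}
Note that $2\le\theta\le\ell^2$.

Next we average over the coordinates. Suppose for the moment that they are drawn from $\cU$ independently. Then $K(x,x')$ is an average of $L$ independent signs, each with mean $\gamma(x,x')^2$, where $\gamma(x,x')=|\cU|^{-1}\sum_{u\in\cU}c_u(x)c_u(x')$. By Proposition~\ref{prop:code},
\[
 \E_{x,x'}\gamma(x,x')^2=\frac1{|\cU|^2}\sum_{u,v\in\cU}\big(\E_x\,c_u(x)c_v(x)\big)^2\le\frac{9600}{\ell^2}.
\]
As $L=\ell^4$, Hoeffding's lemma gives $\E\exp(\ell^2|K-\gamma^2|)\le2\sqrt e<e^{1.2}$ for each pair $x,x'$. Two applications of Jensen's inequality now yield
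\[
 \E\exp\big(\theta\,\E_{x,x'}|K-\gamma^2|\big)\le\E_{x,x'}\,\E\exp\big(\theta|K-\gamma^2|\big)\le e^{1.2\theta/\ell^2}.
\]
Since $|K|\le\gamma^2+|K-\gamma^2|$, the right side of \eqref{eq:gauss} has mean at most $e^{9602\theta/\ell^2}$.

Independent coordinates fail to be distinct with probability at most $4L^2/N\le\ell^{-2}$. Conditioning on distinctness therefore multiplies the mean by at most $(1-\ell^{-2})^{-1}\le e^{\theta/\ell^2}$. Altogether,
\[
 \E\cosh(\alpha b)\le e^{5000\alpha^2/\ell^2}\le2^{(\alpha-1)\nu},
\]
where the last step uses $\alpha\le2(\alpha-1)$.
\end{proof}

\begin{proposition}\label{prop:entropy}
If $H_\alpha(X|Z)\ge m+12\kappa$, then $H_\alpha(V(X)|T,Z)\ge(1-\nu)r-1$.
\end{proposition}

\begin{proof}
Let $X$ have an arbitrary distribution $P$. For fixed $T$, the first $i$ bits of $V$ partition $\{0,1\}^n$ into classes $F$. Put $\Phi_i=\sum_FP(F)^\alpha$, so that $\Phi_0=1$. Condition on the part of $T$ that defines these $i$ bits, and consider a class of positive probability. If the next bit has bias $b$ under $P(\cdot|F)$, then the class contributes to $\Phi_{i+1}$ the amount
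\[
 P(F)^\alpha\,\frac{(1+b)^\alpha+(1-b)^\alpha}{2^\alpha}\le P(F)^\alpha\,2^{1-\alpha}\cosh(\alpha b).
\]

Suppose that $P(\cdot|F)$ is spread. Apply Proposition~\ref{prop:step}, with $\cU$ the set of coordinates not yet used. The expected contribution is at most $\mu P(F)^\alpha$, where $\mu=2^{-(\alpha-1)(1-\nu)}\le2^{-1/2}$.

If $P(\cdot|F)$ is not spread, then $P(F)\le\ell^4\max_{x\in F}P(x)$. The contribution is then at most $P(F)^\alpha\le\ell^{4\alpha}\sum_{x\in F}P(x)^\alpha$.

Summing over the classes gives $\E\Phi_{i+1}\le\mu\,\E\Phi_i+\ell^{4\alpha}\sum_xP(x)^\alpha$. As $1/(1-\mu)<4$,
\[
 \E\Phi_r\le\mu^r+4\ell^{4\alpha}\sum_xP(x)^\alpha .
\]
Take $P=P_{X|Z=z}$ and average over $z$:
\[
 2^{-(\alpha-1)H_\alpha(V|T,Z)}\le\mu^r+4\ell^{4\alpha}\,2^{-(\alpha-1)H_\alpha(X|Z)}.
\]
By \eqref{eq:par2}, $H_\alpha(X|Z)\ge r+8\log\ell+2$. So the last term is at most $2^{-(\alpha-1)r}\le\mu^r$, and the claim follows.
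\end{proof}

\subsection{The quantum attack}

\begin{proposition}\label{prop:attack}
There are states $\rho_x$, $x\in\{0,1\}^n$, of dimension at most $2^{\delta n}$ with the following property. Given $\rho_x$ and $(T,g)$, one can produce a list of at most $2^{m-10\kappa}$ strings that misses $h_0(x)$ with probability at most $2e^{-10\kappa}$, for every $x$. The probability is over the seed and the measurement.
\end{proposition}

\begin{proof}
We first give the adversary the $N$-qubit product state
\[
 \ket{\psi_x}=\bigotimes_{u=1}^N\Big(\sqrt{1-\beta}\,\ket0+c_u(x)\sqrt\beta\,\ket1\Big).
\]
Write $w=c_u(x)c_v(x)$. The qubits $u$ and $v$ are in the state
\[
 (1-\beta)\ket{00}+\beta w\ket{11}+\sqrt{\beta(1-\beta)}\,c_v(x)\big(\ket{01}+w\ket{10}\big).
\]
Measure them in the basis $\ket{00}$, $\ket{11}$, $(\ket{01}\pm\ket{10})/\sqrt2$. With probability $p=2\beta(1-\beta)\ge\beta$ one of the last two outcomes occurs, and it reveals $w$ without error. The pairs $(u_{ij},v_{ij})$ are disjoint, so the adversary can do this for all of them. The successes are independent of one another and of the $\xi_{ij}$.

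Let $J_i$ be the set of indices $j$ for which the pair $(u_{ij},v_{ij})$ is revealed. Let $\hat V_i$ be the sign of the sum in \eqref{eq:V} restricted to $j\in J_i$. Given $x$, the coordinates and a nonempty $J_i$, the full sum and the restricted sum are jointly Gaussian with correlation $\sqrt{|J_i|/L}$. By Sheppard's formula their signs agree with probability
\[
 \frac12+\frac1\pi\arcsin\sqrt{|J_i|/L}\ \ge\ \frac12+\frac1\pi\sqrt{|J_i|/L}.
\]
The same bound holds if $J_i$ is empty. The variable $|J_i|$ is binomial with mean $Lp\ge1$, so $\E|J_i|^2\le2(Lp)^2$. H\"older's inequality gives
\[
 \E|J_i|^{1/2}\ge\frac{(\E|J_i|)^{3/2}}{(\E|J_i|^2)^{1/2}}\ge\sqrt{Lp/2}.
\]
Thus $\Pr(\hat V_i=V_i)\ge\frac12+\frac15\sqrt\beta$. Given $x$ and the coordinates, these $r$ events are independent.

The adversary outputs the image under $g$ of the Hamming ball of radius $(\frac12-\frac1{10}\sqrt\beta)r$ around $\hat V$. By Hoeffding's inequality, the ball misses $V(x)$ with probability at most $e^{-\beta r/50}\le e^{-10\kappa}$. By the same inequality, its size is at most
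\[
 2^re^{-\beta r/50}\le2^{m+4\kappa}e^{-10\kappa}\le2^{m-10\kappa}.
\]

It remains to compress the state. Let $\rho_x$ be the normalized projection of $\psi_x$ onto the span of the basis strings of weight at most $2\beta N$. By the Chernoff bound, the discarded part has squared norm at most $e^{-\beta N/3}$. Hence $\rho_x$ is within trace distance $e^{-\beta N/6}\le e^{-10\kappa}$ of $\psi_x$, and the failure probability grows by at most this amount. Put $t=\log(\ell/\delta)\ge5$. The logarithm of the dimension of the span is at most
\[
 2\beta N\log\frac e{2\beta}=\frac{\delta n}{2t}\big(t+\log(2et)\big)\le\delta n .\qedhere
\]
\end{proof}

\subsection{Shortening the seed}

\begin{proof} (of Theorem~\ref{thm:lower})
Let $\eta=2^{-\kappa-2}$, and suppose that $H_\alpha(X|Z)\ge m+12\kappa$. By \eqref{eq:par1} and \eqref{eq:par2}, we have $\nu r\le\kappa$ and $\log(16\alpha)\le\kappa$. Proposition~\ref{prop:entropy} therefore gives
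\[
 H_\alpha(V|T,Z)-m\ \ge\ 2\kappa-1\ \ge\ \log\frac{2\alpha}\eta\ \ge\ \log\frac{\alpha^2}{2\eta(\alpha-1)\ln2}.
\]
Apply Proposition~\ref{prop:PB} to $g$, with source $V$ and side information $(T,Z)$. (For this purpose $T$ may be replaced by the function $V(\cdot)$ that it defines, which takes finitely many values.) We conclude that the joint $\alpha$-divergence $D^{(0)}$ of $h_0$ is at most $\eta$.

For $\mathbf x=(x_1,\dots,x_\alpha)$, let $q(\mathbf x)$ be the probability that $h_0(x_1)=\dots=h_0(x_\alpha)$, and let $q_0=2^{-(\alpha-1)m}$. Expanding the $\alpha$-th power shows that
\begin{equation}\label{eq:collisions}
 2^{(\alpha-1)D^{(0)}}=\E_Z\sum_{\mathbf x}\frac{q(\mathbf x)}{q_0}\prod_{i=1}^\alpha P_{X|Z}(x_i|Z).
\end{equation}
Let $d$ be the least integer with $2^d\ge2(n\alpha+2)/(\eta^2q_0)$. Then
\[
 d\le(\alpha-1)m+\log(4n\alpha)+2\kappa+5\le(\alpha-1)m+\log n+4\kappa .
\]
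Draw $2^d$ independent seeds of $h_0$, and let $h$ use one of them chosen uniformly. Denote its collision probabilities by $\hat q(\mathbf x)$. By Bernstein's inequality,
\[
 \Pr\big(\hat q(\mathbf x)>(1+\eta)q(\mathbf x)+\eta q_0\big)\le\exp\big(-\tfrac38\,2^d\eta^2q_0\big)\le2^{-n\alpha-2}.
\]
So with probability at least $3/4$, none of the $2^{n\alpha}$ tuples has such a deviation. By Markov's inequality, with probability at least $3/4$ the attack of Proposition~\ref{prop:attack} fails on $h$, for uniform $X$, with probability at most $8e^{-10\kappa}\le2^{-10\kappa}$. Fix a sample for which both events occur.

Formula \eqref{eq:collisions} holds for $h$ with $\hat q$ in place of $q$. Hence the joint divergence $D^{(1)}$ of $h$ satisfies
\[
 2^{(\alpha-1)D^{(1)}}\le(1+\eta)2^{(\alpha-1)D^{(0)}}+\eta\le(1+2\eta)2^{(\alpha-1)D^{(0)}}.
\]
This gives $D^{(1)}\le\eta+\log(1+2\eta)\le2^{-\kappa}$ for all admissible $X,Z$ at once, which is (a).

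For (b), the list has already been constructed. An ideal key lies in it with probability at most $2^{-10\kappa}$, so the trace distance is at least $1-2^{1-10\kappa}\ge1-2^{-\kappa}$. Data processing and Fano's inequality for lists give
\[
 H(Y|SE)\le1+(m-10\kappa)+2^{-10\kappa}m\le m-9\kappa .\qedhere
\]
\end{proof}

We can now state \eqref{eq:law} precisely. Let $\mathcal L_\alpha(m)$ be the supremum of $\Leak(h,\rho)$ over all $\cX$ and $k$, all $(k,1)$-extractors $h$ of order $\alpha$ with $m$ output bits, and all states with $\Hmin(X|E)\ge k$.

\begin{corollary}\label{cor:law}
For every $\alpha\in(1,\infty]$ we have $\mathcal L_\alpha(m)\le m/\alpha+2$. There is an absolute constant $c>0$ such that $\mathcal L_\alpha(m)\ge cm/(\alpha\log^2(2\alpha))$ whenever $m\ge2$ and $1<\alpha\le cm/\log^3m$.
\end{corollary}
\begin{proof}
The first claim is Theorem~\ref{thm:upper}. For the second, apply Theorem~\ref{thm:lower} with order $\lceil\alpha\rceil$, $\delta=1/2$ and large $n$. An extractor of order $\lceil\alpha\rceil$ is also an extractor of order $\alpha$.
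\end{proof}

\begin{remark}
The seed length in Theorem~\ref{thm:lower} cannot be much reduced. Fix a seed and let $X$ be uniform on its largest bucket. This source has entropy at least $n-m$, and its joint divergence is at least $m-d/(\alpha-1)$. Thus (a) forces $d\ge(\alpha-1)(m-2^{-\kappa})$. For the analogous bound at order $2$, see \cite[Ch.~6]{Vadhan}.
\end{remark}

\begin{remark}
For fixed $\alpha$ and $\delta$ we have $\kappa=\Theta(m)$. Theorem~\ref{thm:lower} is then an instance of the exponential gap between classical and quantum error that Ta-Shma asked about (see \cite[Section~I]{BFS}). For \eqref{eq:law}, what matters is the dependence on $\alpha$: the gap persists up to order $m/\log^3m$, and by Theorem~\ref{thm:upper} it is gone at order $m/\epsilon$.
\end{remark}

\section{Concluding remarks}

We have shown that a classical uniformity guarantee of order $\alpha$ protects all but $m/\alpha$ bits of a key from a quantum adversary, and that in general it protects little more. Among the guarantees studied in \cite{PB}, the one stated in terms of min-entropy therefore has a special role. It implies quantum security for every hash function that satisfies it, while no guarantee of fixed finite order does.

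Three questions are left open. First, the two sides of \eqref{eq:law} differ by a factor $O(\log^2\alpha)$. The logarithms enter through the cost $\beta\log(1/\beta)$ of storing each qubit of $\psi_x$, and we do not know whether they are necessary. Second, our constants are small, so for $\alpha$ near $1$ we do not know whether the leak can approach $m$. Third, the extractors of Theorem~\ref{thm:lower} are not explicit, since both the code and the set of seeds are obtained by the probabilistic method.

\appendix[Proof of Proposition~\ref{prop:code}]

Choose all the signs $c_u(x)$ independently and uniformly, and let $\gamma(x,x')=N^{-1}\sum_uc_u(x)c_u(x')$. We first show that, with positive probability,
\begin{equation}\label{eq:tuples}
 \sum_{i\ne j}\gamma(x_i,x_j)^2\le34^2\qquad\text{for all distinct }x_1,\dots,x_\ell .
\end{equation}

Consider the space of real symmetric $\ell\times\ell$ matrices with zero diagonal, equipped with the Frobenius norm. Let $B$ be a unit vector in this space, and let $Q(z)=z^{\mathsf T}Bz$ with $z$ uniform on $\{\pm1\}^\ell$. Then $\|Q\|_2=\sqrt2$. Bonami's inequality \cite[Theorem 9.21]{ODonnell} gives $\|Q\|_p\le\sqrt2\,p$ for all integers $p\ge1$. Using $p!\ge(p/e)^p$, we obtain
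\[
 \E\,e^{Q/8}\le\sum_{p\ge0}\Big(\frac{\sqrt2\,e}8\Big)^p<2 .
\]

Fix distinct $x_1,\dots,x_\ell$. Let $\Gamma$ be the matrix with zero diagonal and off-diagonal entries $\gamma(x_i,x_j)$. The inner product $\langle B,\Gamma\rangle$ is the average of $N$ independent copies of $Q$, so
\[
 \Pr\big(\langle B,\Gamma\rangle\ge17\big)\le2^Ne^{-17N/8}<2^{-2N}.
\]
The unit sphere of the space has a $\frac12$-net of size at most $5^{\ell^2/2}$, which is at most $2^N$ because $n\ge2\ell$. There are at most $2^{n\ell}=2^N$ tuples. By the union bound, there is a choice of $c$ for which $\langle B,\Gamma\rangle<17$ for every tuple and every $B$ in the net. The norm of $\Gamma$ is at most twice the maximum of $\langle B,\Gamma\rangle$ over the net, and \eqref{eq:tuples} follows.

Now let $P$ be spread, and draw $x_1,\dots,x_\ell$ from $P$ independently. They fail to be distinct with probability at most $\binom\ell2\ell^{-4}\le1/(2\ell^2)$. Since $|\gamma|\le1$,
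\[
 \frac1{N^2}\sum_{u,v}\big(\E_x\,c_u(x)c_v(x)\big)^2
 =\E\,\frac1{\ell(\ell-1)}\sum_{i\ne j}\gamma(x_i,x_j)^2
 \le\frac{34^2}{\ell(\ell-1)}+\frac1{2\ell^2}\le\frac{2400}{\ell^2}.
\]
This proves the proposition. \hfill$\square$

\end{document}
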